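\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\ac}{\overline{\rm ac}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\disc}{disc}
\newcommand{\llp}{(\!(}
\newcommand{\rrp}{)\!)}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{section}

\begin{document}

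\title[Exceptional primes for the transfer of integrability]
{Integrability of oscillatory functions on local fields: the exceptional primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluckers, Gordon and Halupczok proved that integrability of motivic exponential functions transfers between local fields with the same residue field, if the residue characteristic exceeds an unspecified bound. We prove transfer at every prime, however small, that does not divide an iterated discriminant of the polynomials used to write the function. For the class of functions built from given integer polynomials, each prime divisor of this discriminant must be excluded. For formulas in $n$ valued field variables, with degree sum $D$ and height $H$, the logarithm of the product of the exceptional primes is $O_n(D^{2^n}\log 2H)$, and this order is attained. When the uniformizer does not occur in the coefficients, we also show that outside a second explicit set of primes it suffices to test one additive character.
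\end{abstract}

\maketitle

\section{Introduction}

To apply a transfer principle at a given prime, one has to know that the prime is not among the exceptions. Cluckers, Gordon and Halupczok \cite[Theorems 4.4.1 and 4.4.2]{CGH} showed that integrability and boundedness of the motivic exponential functions of \cite{CL} depend only on the residue field of the local field, provided that the residue characteristic exceeds some $M$. Their $M$ comes from quantifier elimination and cell decomposition in residue characteristic zero, and is not specified. The same is true in the later transfer principles of \cite{CGHb,CGHu} and in the recent account \cite[Theorem 4.3]{C}.

Our main result identifies the primes that have to be excluded. We first describe it for the simple functions considered in the introduction of \cite{CGH}. Let $f_i$ and $h_i$ be finitely many functions from a set $X$ in $m$ variables to the valued field, all definable in the language of valued fields. For a non-archimedean local field $K$ and a nontrivial additive character $\psi$ of $K$, put
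$$
F_{K,\psi}:X_K\to\CC:\ y\mapsto\sum_i|f_{iK}(y)|\,\psi(h_{iK}(y)).
$$
Fix prenex formulas for $X$ and for the graphs, using $x_1,\dots,x_m$ for the argument, $x_{m+1}$ for the value, and $x_{m+2},\dots,x_n$, in this order, for the quantified variables. Let $\cP\subset\ZZ[x_1,\dots,x_n]$ be the set of nonzero polynomials that occur. Write $\rad$ for the product of the distinct irreducible factors, prime numbers included. With $x_0=1$, put
\begin{equation}\label{chain}
Q_n=\rad\Bigl(x_n\prod_{P\in\cP}P\Bigr),\qquad
Q_{j-1}=\rad\Bigl(x_{j-1}\Res_{x_j}\bigl(Q_j,\tfrac{\partial Q_j}{\partial x_j}\bigr)\Bigr).
\end{equation}
The process ends with a positive integer $\Delta(\cP)=|Q_0|$.

\begin{quote}
\textbf{Transfer principle for integrability (explicit basic form).}
If the characteristic of the residue field $k_K$ does not divide $\Delta(\cP)$, then $k_K$ alone decides whether $F_{K,\psi}$ is integrable for all $\psi$, with respect to the Haar measure of $K^m$.
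\end{quote}

No lower bound on the characteristic is needed. Theorem \ref{transfer} gives this for families of general motivic exponential functions, for $L^r$-integrability and boundedness, and for their local variants. It contains the two theorems of \cite{CGH} just mentioned. We complement it in three ways.

First, the set of primes is exact. There is a function built from $\cP$, in the sense of Section \ref{s:format}, for which transfer fails at every prime divisor of $\Delta(\cP)$ (Theorem \ref{exact}).

Second, we find how large the exceptional set can be. Suppose that the degrees in $\cP$ add up to at most $D$ and that the heights are at most $H$. For fixed $n\ge2$, large $D$ and $H\ge D^2$, the largest possible value of $\sum\log p$, summed over the primes where transfer fails, has the exact order
$$
D^{2^n}\log H
$$
(Theorem \ref{optimal}). We also get an explicit value of $M$ that does not depend on the number of polynomials (Corollary \ref{threshold}). We can show that this value has the right order only under a conjecture on primes; see Remark \ref{open}.

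Third, the statement transferred in \cite{CGH} concerns all characters $\psi$ in a certain family at once. If the uniformizer is not used in the coefficients, Theorem \ref{single} transfers integrability from any one of these characters to any other, after excluding the divisors of one more discriminant.

Effective bounds for the principle of Ax and Kochen \cite{AK}, which concerns first order sentences, go back to Cohen \cite{Co} and to Brown \cite{Br}, whose bound is a tower of exponentials. For Igusa's zeta function, Denef's formula \cite{De} applies at the primes of good reduction of a resolution of singularities. Our method is instead that of Jung and of Zariski's equisingularity. The operation \eqref{chain} is essentially Lazard's projection \cite{La} from real cylindrical decomposition. McCallum, Parusi\'nski and Paunescu \cite{MPP} proved its validity using test curves and Puiseux's theorem with parameters, and Section \ref{s:param} carries their argument over to mixed characteristic. Risometries are due to Halupczok \cite{Ha}. The mean square of Section \ref{s:fixed} appears in \cite[Section 4]{CGHb}, where it is used for pointwise bounds; we combine it with the Paley--Zygmund argument. Our lower bound uses repeated doubling, as in Davenport and Heintz \cite{DH}.

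We proceed in three stages. In Section \ref{s:param} we parametrize $K^n$ by power series that do not depend on $K$. In Section \ref{s:fixed} we remove the oscillation, over a fixed field. The transfer principles and their converses are in Section \ref{s:transfer}. Neither quantifier elimination nor earlier transfer principles are used.

\subsection{Conventions}\label{s:conv}
Let $\cO$ be the ring of integers of a number field. As in \cite{CGH}, a local field $K$ is non-archimedean and comes with a homomorphism $\cO\to K$ and a uniformizer $\varpi$. We write $\cO_K$, $\cM_K$ and $k_K$ for its valuation ring, maximal ideal and residue field, $q_K$ for the size of $k_K$, and $\res$ for the residue map. The ring $\cO[[t]]$ maps to $\cO_K$ by $t\mapsto\varpi$. We put $\rv(z)=(\ord z,\ac z)$, where $\ord\varpi=1$, $\ac z=\res(\varpi^{-\ord z}z)$, and $\rv(0)=(\infty,0)$. The Haar measure gives $\cO_K$ measure $1$.

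Local fields $K$ and $K'$ have \emph{the same residue field} if $k_K$ and $k_{K'}$ have been identified as $\cO$-algebras. A \emph{risometry} is then a bijection $\varphi$ from a subset of $K$ to a subset of $K'$ with $\rv(\varphi z-\varphi z')=\rv(z-z')$ for all $z,z'$. A risometry $K\to K'$ preserves the Haar measure.

If $B$ is a domain, the units of $B\llp s\rrp$ are the series whose lowest nonzero coefficient is a unit of $B$. In particular, if an element of $B[[s]]$ is a unit of $B\llp s\rrp$, its constant term is zero or a unit of $B$.

\section{Parametrization over power series rings}\label{s:param}

Throughout, $\cP$ is a finite set of nonzero polynomials in $\cO[[t]][x_1,\dots,x_n]$.

\subsection{Iterated discriminants}
For a polynomial $Q$ in $x_1,\dots,x_j$ of positive degree in $x_j$, write $\Res(Q)$ for $\Res_{x_j}(Q,\partial Q/\partial x_j)$. Up to sign, it is the product of the leading coefficient and the discriminant of $Q$ with respect to $x_j$.

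\begin{defn}
A \emph{discriminant chain} for $\cP$ is a sequence of nonzero $Q_j\in\cO[[t]][x_1,\dots,x_j]$, for $0\le j\le n$, such that
\begin{enumerate}
\item each $P\in\cP$ divides a power of $Q_n$;
\item for $j\ge1$, $x_j$ divides $Q_j$, and $\Res(Q_j)$ divides a power of $Q_{j-1}$.
\end{enumerate}
The lowest nonzero coefficient $\Delta\in\cO$ of the series $Q_0$ is called an \emph{iterated discriminant} of $\cP$.
\end{defn}

If the coefficients lie in one of the factorial rings $\ZZ$, $\ZZ[t]$ and $\ZZ[[t]]$, then \eqref{chain} gives a chain. Over $\ZZ[t]$ we write $\Delta(\cP)$ for the absolute value of the resulting $\Delta$. In general each $P$ divides its norm, which has coefficients in $\ZZ[[t]]$, so chains always exist. If $\cP$ has coefficients in $\cO$, this gives a chain with coefficients in $\cO$.

For $P\in\ZZ[t][x_1,\dots,x_n]$, the \emph{degree} is the total degree in the $x_j$, and the \emph{height} $\|P\|$ is the sum of the absolute values of the integer coefficients.

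\begin{prop}[Size of the discriminant]\label{size}
Let $\cP$ have coefficients in $\ZZ[t]$, and let $D\ge1$ bound the sum of its degrees. Then
$$
\log\Delta(\cP)\le 2^n(D+1)^{2^n-1}\log\Bigl((D+1)\prod_{P\in\cP}\|P\|\Bigr).
$$
Moreover, each prime divisor of $\Delta(\cP)$ divides $\Delta(\cP')$ for some $\cP'\subset\cP$ with at most $2^n$ elements.
\end{prop}

\subsection{Charts and isomorphisms}
For the rest of this section, fix a discriminant chain for $\cP$, and a finite field $k$ which is an $\cO$-algebra and in which $\Delta\ne0$.

Let $W(k)$ be the ring of Witt vectors. The ring $\cO\otimes_\ZZ W(k)$ is a finite product of complete discrete valuation rings of characteristic zero. Let $W$ be the factor through which its map to $k$ passes. Then $W$ has residue field $k$, and $Q_0$ is a unit of $W\llp t\rrp$. For each local field $K$ with residue field $k$, of either characteristic, the natural map $\cO\otimes W(k)\to\cO_K$ gives a local homomorphism $W\to\cO_K$.

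For $J\subset\{1,\dots,n\}$ put
$$
S_J=W[[v_i:i\in J]],\qquad A_J=S_J\llp t\rrp.
$$
Elements of $A_J$ can be evaluated at $t=\varpi$ and $v\in\cM_K^J$. For a unit of $A_J$, the $\rv$ of the value depends neither on $v$ nor on $K$. The \emph{order} of a series always means its order in $t$.

A \emph{chart} of length $j$ is a tuple $\sigma\in A_J^j$, with $J\subset\{1,\dots,j\}$, of the form
$$
\sigma_i=c_i+t^{e_i}v_i\quad(i\in J),\qquad \sigma_i=c_i\quad(i\notin J),
$$
where $c_i\in A_{J\cap[1,i)}$ and $e_i\in\ZZ$. We put $e_i=\infty$ for $i\notin J$. Evaluation gives a continuous injection $\sigma_K:\cM_K^J\to K^j$, whose image we call a \emph{box}.

\begin{thm}[Parametrization]\label{param}
There are countable sets $\Sigma_j$ of charts of length $j$, for $0\le j\le n$, such that each chart in $\Sigma_j$ with $j\geq 1$ extends one in $\Sigma_{j-1}$, and the following hold for all $K$ with residue field $k$.
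\begin{enumerate}
\item The boxes of $\Sigma_j$ form a partition of $K^j$.
\item For $\sigma\in\Sigma_n$, each $\sigma_i$ and each $P(\sigma)$ with $P\in\cP$ is zero or a unit.
\item If $\sigma\ne\sigma'$ in $\Sigma_j$ extend the same chart of $\Sigma_{j-1}$, then $c_j-c'_j$ is a unit of order at most $\min(e_j,e'_j)$. Only finitely many extensions of that chart have $e_j=\infty$.
\item If $Q_1$ has coefficients in $\cO$, then $u(1+\cM_K)$ is a box of $\Sigma_1$ for each $u\in K\setminus\cO_K$.
\end{enumerate}
\end{thm}

From now on, a box means a box of one of the $\Sigma_j$.

\begin{defn}\label{iso}
Let $K$ and $K'$ have residue field $k$. A \emph{$\cP$-isomorphism} $\Phi$ from $K$ to $K'$ is a family of bijections $K^j\to K'^j$, for $0\le j\le n$, commuting with the projections to the first coordinates, such that
\begin{enumerate}
\item for $w\in K^{j-1}$, the map $\Phi_w:K\to K'$ given by $\Phi(w,z)=(\Phi w,\Phi_w z)$ is a risometry sending $0$ to $0$;
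\item $\rv P(\Phi x)=\rv P(x)$ for all $x\in K^n$ and $P\in\cP$.
\end{enumerate}
The $\cP$-isomorphisms from $K$ to itself form a group. We call them \emph{$\cP$-symmetries}.
\end{defn}

\begin{cor}[Isomorphism]\label{isom}
Any two local fields with residue field $k$ are $\cP$-isomorphic. Any point of a box can be moved to any other point of that box by a $\cP$-symmetry.
\end{cor}
\begin{proof}
Let $\iota_1,\dots,\iota_n:\cM_K\to\cM_{K'}$ be risometries. For $\sigma\in\Sigma_j$, send $\sigma_K(v)$ to $\sigma_{K'}((\iota_iv_i)_{i\in J})$. By Theorem \ref{param}(1) this defines compatible bijections. By (2) they preserve the $\rv$ of the coordinates and of the $P\in\cP$. Consider two points of $K^j$ above the same point of $K^{j-1}$. If they lie in the same box, their last coordinates differ by $\varpi^{e_j}(v_j-v'_j)$. Otherwise, by (3), the difference has the same $\rv$ as the value of the unit $c_j-c_j'$. In both cases its $\rv$ is preserved, so we have a $\cP$-isomorphism.

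For the first claim, let $\iota_i$ match the expansions in powers of the uniformizers with Teichm\"uller digits. For the second, let the $\iota_i$ be translations of $\cM_K$.
\end{proof}

\subsection{Preliminaries for the proofs}
We use two classical facts \cite[Expos\'e X, \S3]{SGA}. \emph{Abhyankar's lemma:} let $V$ be a discrete valuation ring of residue characteristic zero, with uniformizer $s$. A finite extension of its fraction field whose ramification indices divide $h$ becomes unramified after the base change to $V[s^{1/h}]$. \emph{Purity of the branch locus:} a normal domain which is a finite extension of a regular Noetherian domain, and is \'etale above all primes of height one, is \'etale. They have the following standard consequence.

\begin{lem}\label{split}
Let $B$ be a regular Noetherian domain of characteristic zero, and let $C$ be a finite \'etale $B\llp s\rrp$-algebra. There are $h\ge1$ and a domain $B'$, finite \'etale over $B$, such that the base change of $C$ to $B'\llp s^{1/h}\rrp$ is a product of copies of that ring.
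\end{lem}
\begin{proof}
The localization of $B[[s]]$ at $(s)$ is a discrete valuation ring of residue characteristic zero. Let $h$ be a common multiple of the ramification indices of $C$ above it. The ring $B_1=B[[s^{1/h}]]$ is regular. Its normalization $C_1$ in $C\otimes B\llp s^{1/h}\rrp$ is finite over it. It is \'etale where $s$ is invertible, and it is \'etale above the prime $(s^{1/h})$ by Abhyankar's lemma. By purity, $C_1$ is \'etale over $B_1$. As $B_1$ is $s^{1/h}$-adically complete, $C_1\cong C_0\otimes_BB_1$ with $C_0=C_1/(s^{1/h})$. Take for $B'$ a connected finite \'etale $B$-algebra that splits $C_0$.
\end{proof}

Put $S=S_J$ and $A=A_J$. Let $W'$ be the valuation ring of a finite Galois extension of the fraction field of $W$ that contains a primitive $h$-th root of unity $\zeta$. Put
\begin{equation}\label{Atilde}
\tilde A=W'[[v_i:i\in J]]\llp t^{1/h}\rrp.
\end{equation}
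Let $\Gamma$ be the group generated by the Galois group and by $t^{1/h}\mapsto\zeta t^{1/h}$. Its ring of invariants in $\tilde A$ is $A$. We allow $h$ to be divisible by the characteristic of $k$.

\begin{lem}\label{digits}
Let $Z\subset\tilde A$ be a finite $\Gamma$-stable set containing $0$, such that differences of distinct elements of $Z$ are units. There is a countable set of pairs $(c,e)\in A\times(\ZZ\cup\{\infty\})$ with the following properties.
\begin{itemize}
\item[a)] If $e=\infty$, then $c\in Z$. If $e<\infty$, then $c-\beta$ is a unit of $\tilde A$ of order at most $e$ for each $\beta\in Z$.
\item[b)] For distinct pairs, $c-c'$ is a unit of $A$ of order at most $\min(e,e')$.
\item[c)] For each $K$ with residue field $k$ and each $v\in\cM_K^J$, the sets $c(v)+\varpi^e\cM_K$ form a partition of $K$. Here $\varpi^\infty=0$.
\item[d)] If no element of $Z$ has negative order, each ball $u(1+\cM_K)$ with $u\notin\cO_K$ is one of these sets.
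\end{itemize}
\end{lem}
\begin{proof}
We lift each $\xi=\sum\xi_it^i\in k\llp t\rrp$ to an element $\hat\xi=\sum a_it^i$ of $A$, with $a_i\in S$ of residue $\xi_i$. Put $a_i=0$ for $i$ below the orders of $\xi$ and of all elements of $Z$. Suppose that $a_l$ is known for $l<i$. Call $\beta\in Z$ \emph{close at $i$} if $\beta-\sum_{l<i}a_lt^l$ has order at least $i$, and its coefficient $\beta_i$ of $t^i$ has residue $\xi_i$. If $\beta$ and $\beta'$ are both close at $i$, then $\beta_i=\beta'_i$, since otherwise the unit $\beta-\beta'$ would have a non-unit as lowest coefficient. The close elements are permuted by $\Gamma$, so this common coefficient lies in $S$. Take it as $a_i$. If no element is close at $i$, let $a_i$ be the Teichm\"uller lift of $\xi_i$.

Since $0\in Z$, this rule agrees with the initial values $a_i=0$. Thus $a_i$ depends only on the $\xi_l$ with $l\le i$, and $\hat0=0$. It follows that
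\begin{equation}\label{lift}
\hat\xi-\hat\eta\ \text{ is a unit of the same order as }\ \xi-\eta\qquad(\xi\ne\eta).
\end{equation}

We claim that $\beta-\hat\xi$ is zero or a unit for every $\beta\in Z$. Suppose that it has lowest term $bt^i$ with $b\neq0$. If $i\in\ZZ$, then $b=\beta_i-a_i$ is a unit, for otherwise $\beta$ would be close at $i$ and $a_i$ would equal $\beta_i$. If $i\notin\ZZ$, let $\beta'\in Z$ be the image of $\beta$ under $t^{1/h}\mapsto\zeta t^{1/h}$. Then $\beta-\beta'$ has the nonzero lowest term $(1-\zeta^{hi})bt^i$. As $\beta-\beta'$ is a unit, so is $b$. This proves the claim.

Now put
$$
e(\xi)=\Bigl\lceil\max_{\beta\in Z}\ord(\hat\xi-\beta)\Bigr\rceil\in\ZZ\cup\{\infty\}.
$$
If $\ord(\eta-\xi)>e(\xi)$, then $e(\eta)=e(\xi)$ by \eqref{lift}. Hence the sets $\xi+t^{e(\xi)+1}k[[t]]$ partition $k\llp t\rrp$ into countably many balls and finitely many points. Choose one $\xi$ in each part and take the pairs $(\hat\xi,e(\xi))$. The claim gives a), and \eqref{lift} gives b).

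By \eqref{lift}, the map $\xi\mapsto\hat\xi(v)$ is an isometric embedding of $k\llp t\rrp$ into $K$ that sends $0$ to $0$. By counting, it induces bijections $t^ik[[t]]/t^lk[[t]]\to\varpi^i\cO_K/\varpi^l\cO_K$, so it is onto by compactness. This gives c). In the situation of d), we have $e(\xi)=\ord\xi$ whenever $\ord\xi<0$, and d) follows.
\end{proof}

\subsection{The proofs}

\begin{proof}[Proof of Theorem \ref{param}]
We construct $\Sigma_j$ by induction. For each $\sigma\in\Sigma_j$ we also construct an arc $\gamma\in A_J[[\epsilon]]^j$ with $\gamma(0)=\sigma$ such that
\begin{equation}\label{arc}
Q_i(\gamma_1,\dots,\gamma_i)\ \text{ is a unit of }A_J\llp\epsilon\rrp\qquad(0\le i\le j).
\end{equation}
The arc lets us treat the charts that lie inside a discriminant locus together with all the others. For $j=0$ take the empty chart; then \eqref{arc} holds because $\Delta\ne0$ in $k$.

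Let $\sigma\in\Sigma_{j-1}$ have arc $\gamma$. Put $A=A_J$, $S=S_J$ and $Q(y)=Q_j(\gamma,y)$. By \eqref{arc}, $\Res(Q_j)(\gamma)$ is a unit of $A\llp\epsilon\rrp$. So the leading coefficient and the discriminant of $Q$ are units, and $A\llp\epsilon\rrp[y]/(Q)$ is finite \'etale over $A\llp\epsilon\rrp$. By Lemma \ref{split} with $B=A$, the polynomial $Q$ splits over $A'\llp\epsilon^{1/h}\rrp$ for some domain $A'$ that is finite \'etale over $A$. By the same lemma with $B=S$ and $C=A'$, there is an $A$-algebra map from $A'$ to some $S'\llp t^{1/h'}\rrp$, where the domain $S'$ is finite \'etale over $S$. As $S$ is complete and local, $S'$ is the power series ring over an unramified extension of $W$. After enlarging $h$ and that extension, $Q$ splits over $\tilde A\llp\epsilon^{1/h}\rrp$, with $\tilde A$ as in \eqref{Atilde}.

Replace $\gamma(\epsilon)$ by $\gamma(\epsilon^{2h})$, which preserves \eqref{arc}. Then
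$$
Q(y)=a\prod_i(y-\alpha_i),\qquad\alpha_i\in\tilde A\llp\epsilon^2\rrp,
$$
where $a$ and the $\alpha_i-\alpha_l$ with $i\ne l$ are units. Since $x_j$ divides $Q_j$, one root is $0$, so the other roots are units. Let $Z\subset\tilde A$ be the set of constant terms of the roots that have no pole at $\epsilon=0$. It contains $0$. It is $\Gamma$-stable, as $\Gamma$ permutes the roots. Differences of distinct elements of $Z$ are units, by the last remark of Section \ref{s:conv}.

Apply Lemma \ref{digits} to $Z$. For each pair $(c,e)$, extend $\sigma$ by $\sigma_j=c+t^ev_j$, or by $\sigma_j=c$ if $e=\infty$. Extend $\gamma$ by $\gamma_j=\sigma_j+\epsilon$. Let $A^+$ and $\tilde A^+$ be the rings that correspond to $A$ and $\tilde A$ for the extended chart. By a), each $\sigma_j-\beta$ with $\beta\in Z$ is zero or a unit of $\tilde A^+$. Now each $\gamma_j-\alpha_i$ is a unit of $\tilde A^+\llp\epsilon\rrp$:
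\begin{itemize}
\item if $\alpha_i$ has a pole, its lowest term is that of the unit $-\alpha_i$;
\item if $\alpha_i$ has no pole and $\alpha_i(0)\ne\sigma_j$, its constant term is a unit;
\item if $\alpha_i$ has no pole and $\alpha_i(0)=\sigma_j$, its lowest term is $\epsilon$.
\end{itemize}
Thus $Q(\gamma_j)$ is a unit of $\tilde A^+\llp\epsilon\rrp$. Its inverse is $\Gamma$-invariant, so it lies in $A^+\llp\epsilon\rrp$. This proves \eqref{arc} for the extended charts, and we let $\Sigma_j$ consist of all of them.

Properties (1) and (3) follow from a), b) and c) of Lemma \ref{digits}. For $\sigma\in\Sigma_n$, the series $\gamma_i$ and $P(\gamma)$ divide units of $A_J\llp\epsilon\rrp$ by \eqref{arc}. So their constant terms are zero or units, which is (2). If $Q_1$ has coefficients in $\cO$, its leading coefficient is a unit of $W$. In the step $j=1$ the roots are then integral over $W$, so no element of $Z$ has negative order, and d) gives (4).
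\end{proof}

\begin{proof}[Proof of Proposition \ref{size}]
Put $E_j=(D+1)^{2^{n-j}}$. If $Q_j$ has degree at most $E_j$, then $\Res(Q_j)$ has degree at most $E_j(E_j-1)$. Hence $\deg Q_j\le E_j$ for all $j$.

Let $\mathsf m(Q)$ be the mean of $\log|Q|$ over the complex unit torus in all variables, $t$ included. It takes products to sums, it is nonnegative on nonzero integer polynomials, and $\mathsf m(Q)\le\log\|Q\|$. For a complex polynomial $F$ in one variable, of degree $e$ and with leading coefficient $a$, we have $\log|a|\le\mathsf m(F)$ and $\log|\disc F|\le e\log e+(2e-2)\mathsf m(F)$, by \cite{Ma}. Apply this to $Q_j$ in the variable $x_j$ and integrate over the other variables. This gives
$$
\mathsf m(Q_{j-1})\le\mathsf m(\Res(Q_j))\le2E_j\mathsf m(Q_j)+E_j\log E_j.
$$
As $E_j\ge2$, the numbers $\mu_j=\mathsf m(Q_j)+\log E_j$ satisfy $\mu_{j-1}\le2E_j\mu_j$. Therefore $\mu_0\le2^n(D+1)^{2^n-1}\mu_n$. Jensen's formula gives $\log\Delta(\cP)\le\mathsf m(Q_0)$, and the bound follows.

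By multiplicativity of resultants, the irreducible factors of $\Res(Q_j)$ are the following: those of $Q_j$ that do not involve $x_j$, and those of $\Res(F)$ and of $\Res_{x_j}(F,G)$, for $F\ne G$ among the other irreducible factors of $Q_j$. Each of them thus comes from at most two factors of $Q_j$. By descending induction, enlarging $\cP$ replaces each $Q_j$ by a multiple, and each irreducible factor of $Q_j$ already occurs for a subset of $\cP$ with at most $2^{n-j}$ elements. Finally, a prime divisor of $\Delta(\cP)$ divides the lowest coefficient of an irreducible factor of $Q_0$.
\end{proof}

\section{Integrability over a fixed local field}\label{s:fixed}

In this section $K$ is a local field such that an iterated discriminant of $\cP$ is nonzero in $k_K$. Fix $m\le\ell<n$, and write points of $K^\ell$ as $w=(x,y)$ with $y\in K^m$. From now on, $\Pi$ stands for any one of the following properties of a function on $K^m$, where $0<r<\infty$:
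\begin{center}
$L^r$,\quad locally $L^r$,\quad bounded,\quad locally bounded.
\end{center}

\subsection{Invariant exponential functions}
Let $\kappa:K^{\ell+1}\to\CC$ be invariant under all $\cP$-symmetries. Suppose that, for some $N\geq 1$, each $\kappa(w,\cdot)$ is nonzero at no more than $N$ points. For an additive character $\psi$ of $K$, put
\begin{equation}\label{kernel}
f_\psi(w)=\sum_{z\in K}\kappa(w,z)\psi(z).
\end{equation}
By Corollary \ref{isom}, $\kappa$ is constant on boxes, and so it vanishes on those with $e_{\ell+1}<\infty$. Hence $f_\psi(w)$ is continuous in $(\psi,w)$ as long as $w$ stays in one box. This settles all questions of measurability below.

For $e\in\ZZ$ and a nontrivial character $\chi$ of $k_K$, let $\cD_K(e,\chi)$ be the set of characters $\psi$ with $\psi(\varpi^eu)=\chi(\res u)$ for all $u\in\cO_K$. Every nontrivial character lies in such a set. The set $\cD_K$ of \cite{CGH} is $\cD_K(0,\mathbf e)$, where $\mathbf e(\xi)=\exp(2\pi i\operatorname{Tr}_{k_K/\FF_p}(\xi)/p)$ and $p$ is the characteristic of $k_K$.

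Fix $\cD=\cD_K(e,\chi)$. It is a coset of the compact dual of $K/\varpi^e\cO_K$, so it carries an invariant probability measure. Define $f^*\ge0$ by $f^*(w)^2=\int_\cD|f_\psi(w)|^2\,d\psi$. By orthogonality of characters,
\begin{equation}\label{star}
f^*(w)^2=\sum_{\ord(z-z')\ge e}\kappa(w,z)\overline{\kappa(w,z')}\,\chi\bigl(\res(\varpi^{-e}(z-z'))\bigr).
\end{equation}
Here $z-z'$ enters only through $\rv(z-z')$. So $f^*$ is invariant under $\cP$-symmetries.

\begin{thm}[Mean square]\label{mean}
Let $x\in K^{\ell-m}$. Then $f_\psi(x,\cdot)$ has property $\Pi$ for all $\psi\in\cD$ if and only if $f^*(x,\cdot)$ has property $\Pi$.
\end{thm}

For the next result, let $\tau_u$ be the map that subtracts $u$ from the coordinate $x_{\ell+1}$ and fixes the other coordinates. Put
\begin{equation}\label{sharp}
\cP^\sharp=\cP\cup\{P\circ\tau_u:P\in\cP\}\cup\{x_{\ell+1}-u\}.
\end{equation}
These are polynomials in $u,x_1,\dots,x_n$, with the variables in this order.

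\begin{thm}[One character]\label{one}
Suppose that $\cP^\sharp$ has a discriminant chain with coefficients in $\cO$ whose iterated discriminant is nonzero in $k_K$. Suppose that, for one $\psi\in\cD_K$, the function $f_\psi(x,\cdot)$ has property $\Pi$ for every $x$. Then the same holds for each $\psi\in\cD_K$.
\end{thm}

\subsection{The proofs}
The sets $\{\max_i|y_i|\le R\}$ are invariant under symmetries. Multiplying $\kappa$ by their characteristic functions reduces the local properties to the global ones. So we may assume that $\Pi$ is $L^r$ or boundedness.

Group the terms of \eqref{kernel} by the class of $z$ modulo $\varpi^e\cO_K$. This gives $f_\psi(w)=\sum_\nu b_\nu\psi(z_\nu)$ with at most $N$ terms, where the $b_\nu$ do not depend on $\psi\in\cD$ and $\sum_\nu|b_\nu|^2=f^*(w)^2$. Thus
\begin{equation}\label{upper}
|f_\psi(w)|^2\le Nf^*(w)^2\qquad(\psi\in\cD).
\end{equation}

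\begin{lem}\label{PZ}
Let $F$ be a measurable function on a probability space, with $\int|F|^2=b^2$ and $|F|^2\le Nb^2$ for some $b\geq0$. Let $E$ have measure at least $1-1/(4N)$. Then $|F|\ge b/2$ on a subset of $E$ of measure at least $1/(4N)$.
\end{lem}
\begin{proof}
We may assume $b>0$. If $\mu$ is the measure of $\{|F|\ge b/2\}$, then $b^2\le b^2/4+Nb^2\mu$, so $\mu\ge 3/(4N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean}]
One direction follows from \eqref{upper}. For the other, suppose that each $f_\psi(x,\cdot)$ is in $L^r$. For large $C$, the set $E$ of $\psi$ with $\int|f_\psi(x,y)|^r\,dy\le C$ has measure at least $1-1/(4N)$. For each $y$, Lemma \ref{PZ} gives
$$
f^*(x,y)^r\le2^{r+2}N\int_E|f_\psi(x,y)|^r\,d\psi.
$$
Integrating over $y$, we get $\int f^*(x,y)^r\,dy\le2^{r+2}NC$. For boundedness, let $E$ be the set of $\psi$ with $\sup_y|f_\psi(x,y)|\le C$, which is closed. For large $C$ the lemma gives $f^*(x,\cdot)\le2C$.
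\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Take $\cD=\cD_K$, and let $\psi$ be the given character. We replace the average over characters by an average over orbits of the group of $\cP$-symmetries.

\emph{Step 1: measures on orbits.} Each orbit in $K^j$ is a union of boxes. So the orbits are Borel sets, and there are countably many. Consider the fibers of an orbit over its image in $K^{j-1}$. They are bounded, since $\rv(x_j)$ is constant on the orbit. They are isometric to one another, and each has a transitive group of isometries. If one of them contains a ball, they are therefore all finite unions of balls, of the same volume. Otherwise they are all finite, of the same size, by Theorem \ref{param}(3). Iterating the normalized Haar or counting measures on these fibers gives a probability measure $\mu_\Omega$ on each orbit $\Omega$. Symmetries preserve these iterated integrals, because they act on fibers by isometries.

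\emph{Step 2: orthogonality.} Let $\Omega\subset K^\ell$ be an orbit, and let $f^*(\Omega)$ be the value of $f^*$ on it. We claim that
\begin{equation}\label{orth}
\int_\Omega|f_\psi|^2\,d\mu_\Omega=f^*(\Omega)^2.
\end{equation}
For $u\in K$, put
$$
G(u,w)=\sum_{z-z'-u\in\cM_K}\kappa(w,z)\overline{\kappa(w,z')},\qquad I(u)=\int_\Omega G(u,w)\,d\mu_\Omega(w).
$$
By \eqref{star}, the difference of the two sides of \eqref{orth} is $\sum I(u)\psi(u)$, summed over the classes $u\in K/\cM_K$ outside $\cO_K$. Sum and integral may be exchanged because $\sum_u|G(u,w)|\le(\sum_z|\kappa(w,z)|)^2$, which is constant on $\Omega$. As $\psi$ is nontrivial on $\cO_K$, it suffices to show that $I(u_1)=I(u_2)$ when $u_1\notin\cO_K$ and $u_2-u_1\in\cO_K$.

By Theorem \ref{param}(4), such $u_1$ and $u_2$ lie in the same box for $\cP^\sharp$. By Corollary \ref{isom}, some $\cP^\sharp$-symmetry sends $u_1$ to $u_2$. Let $g$ be the induced map from the points above $u_1$ to the points above $u_2$. By \eqref{sharp}, both $g$ and $\tau_{u_2}g\tau_{u_1}^{-1}$ are $\cP$-symmetries, and they agree on $K^\ell$. Hence, with $\tilde z=g_w(z)$ and $\tilde z'=g_w(z'+u_1)-u_2$, we have
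$$
\kappa(gw,\tilde z)=\kappa(w,z),\qquad\kappa(gw,\tilde z')=\kappa(w,z').
$$
Moreover $\ord(\tilde z-\tilde z'-u_2)=\ord(z-z'-u_1)$, since $g_w$ is an isometry. So $G(u_2,gw)=G(u_1,w)$, and $I(u_1)=I(u_2)$ by Step 1. This proves \eqref{orth}.

\emph{Step 3: conclusion.} By Theorem \ref{mean}, it is enough to show that $f^*(x_*,\cdot)$ has property $\Pi$ for each $x_*\in K^{\ell-m}$. Let $T$ be the orbit of $x_*$. The orbits $\Omega$ above $T$ partition $T\times K^m$, and each $\mu_\Omega$ projects to $\mu_T$. The volume $V_\Omega$ of the fiber $\Omega_x\subset K^m$ does not depend on $x\in T$. If it is positive, the measure that $\mu_\Omega$ induces on $\Omega_x$ is the normalized Haar measure.

Suppose that $\Pi$ is $L^r$. For large $C$, the set $E$ of $x\in T$ with $\int|f_\psi(x,y)|^r\,dy\le C$ has $\mu_T(E)\ge1-1/(4N)$. By \eqref{upper}, \eqref{orth} and Lemma \ref{PZ} on $\Omega$,
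$$
V_\Omega\,f^*(\Omega)^r\le2^{r+2}N\int_E\int_{\Omega_x}|f_\psi(x,y)|^r\,dy\,d\mu_T(x).
$$
Summing over $\Omega$ gives $\int f^*(x_*,y)^r\,dy\le2^{r+2}NC$. For boundedness, let $E$ be the set of $x\in T$ with $\sup_y|f_\psi(x,y)|\le C$; it meets each box in a closed set. For large $C$ the lemma gives $f^*(\Omega)\le2C$ for every $\Omega$ above $T$.
\end{proof}

\section{Transfer principles and their exceptional primes}\label{s:transfer}

\subsection{The motivic setting}\label{s:format}
A motivic object determines its specializations only for large residue characteristic. To speak of a particular prime one must fix the formulas that describe the object, and we always do so.

\subsubsection{Formulas built from $\cP$}
Attach to $K$ the structure with sorts $K^1,\dots,K^n$, $k_K$ and $\ZZ$. It carries the ring language on $k_K$, the Presburger language on $\ZZ$, the projections $K^j\to K^{j-1}$, and the graphs of $\ord$ and $\ac$ of the following expressions:
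\begin{itemize}
\item $P(x)$, for $P\in\cP$ and $x\in K^n$;
\item $x_j$, for $x\in K^j$;
\item $x_j-x_j'$, for $x,x'\in K^j$ with the same first $j-1$ coordinates.
\end{itemize}
A \emph{$\cP$-formula} is a first order formula for this structure, of any length and with any number of variables. It can be rewritten in the Denef--Pas language with coefficients in $\cO[[t]]$ used in \cite{CGH}. By Definition \ref{iso}, a $\cP$-isomorphism, extended by the identity on the residue field and on $\ZZ$, preserves every $\cP$-formula.

Conversely, call a Denef--Pas formula \emph{ordered} if its valued field variables are among $x_1,\dots,x_n$, and each subformula starting with $\exists x_j$ or $\forall x_j$ has its free valued field variables among $x_1,\dots,x_{j-1}$. Variables of the other two sorts are not restricted. Every formula becomes ordered, for some $n$, after renaming its bound variables. If $\cP$ contains the nonzero polynomials occurring in an ordered formula, then that formula is equivalent to a $\cP$-formula. To see this, view each subformula as a condition on a point of $K^n$, and read $\exists x_j$ as ``there is a point of $K^n$ with the same first $j-1$ coordinates''.

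\subsubsection{Motivic exponential functions}
Let $X_K\subset K^{\ell-m}\times k_K^{m'}\times\ZZ^{m''}$ be given by a formula. By \cite[Section 4.2]{CGH}, a motivic exponential function $f$ on $X[m,0,0]$ specializes to functions on $X_K\times K^m$ of the form
\begin{equation}\label{mot}
f_{K,\psi}(w)=\sum_i a_i(q_K)\,q_K^{\beta_i(w)}\prod_l\alpha_{il}(w)\sum_{\xi\in Y_{i,w}}\mathbf e(\eta_i(w,\xi))\,\psi(g_i(w,\xi)).
\end{equation}
Here $i$ and $l$ run over finite sets, and the $a_i$ are rational functions without poles in $(1,\infty)$. The $Y_{i,w}\subset k_K^{r_i}$ are the fibers of definable sets $Y_i$. The functions $\alpha_{il}$ and $\beta_i$ with values in $\ZZ$, $\eta_i$ with values in $k_K$, and $g_i$ with values in $K$ are definable. We use \eqref{mot} for all $K$ and all nontrivial $\psi$. If one of the formulas fails to define a function in some $K$, it is read as the zero function there, as in \cite{CGH}.

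\begin{defn}
We say that $f$ is \emph{built from $\cP$} if $\ell<n$ and if $X$, the $Y_i$ and the graphs of all functions in \eqref{mot} are given by $\cP$-formulas. Here $x_1,\dots,x_\ell$ are the valued field coordinates of $w$, and $x_{\ell+1}$ is the value of $g_i$.
\end{defn}

By the remarks on ordered formulas, every motivic exponential function is built from the polynomials that occur in its formulas.

\subsection{The transfer principles}

\begin{thm}[Transfer principle for integrability and boundedness]\label{transfer}
Let $f$ be built from $\cP$, and let $\Delta$ be an iterated discriminant of $\cP$. Let $K$ and $K'$ have the same residue field, and suppose that $\Delta$ is nonzero in it. Then there is a bijection $\Phi:X_K\to X_{K'}$ such that the following are equivalent, for each $x\in X_K$ and each of the properties $\Pi$.
\begin{enumerate}
\item $f_{K,\psi}(x,\cdot)$ has property $\Pi$ for all $\psi\in\cD_K$.
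\item $f_{K',\psi}(\Phi x,\cdot)$ has property $\Pi$ for all $\psi\in\cD_{K'}$.
\end{enumerate}
The same holds with all nontrivial additive characters in place of $\cD_K$ and $\cD_{K'}$.
\end{thm}

The basic form in the introduction is the case where $X$ is a point and $f$ is the extension of $F$ by zero.

\begin{cor}[Explicit threshold]\label{threshold}
Let $\cP$ have coefficients in $\ZZ[t]$. Suppose that each of its elements has degree at most $d$ and height at most $H$, where $d,H\ge1$. Then the conclusion of Theorem \ref{transfer} holds whenever the residue characteristic $p$ satisfies
$$
\log p>4^n(2^{n+1}d)^{2^n-1}\log(2dH).
$$
\end{cor}

\begin{thm}[Transfer principle for one character]\label{single}
Let $f$ be built from a set $\cP$ with coefficients in $\cO$. Let $\Delta$ and $\Delta^\sharp$ be iterated discriminants of $\cP$ and $\cP^\sharp$ that come from chains with coefficients in $\cO$. Let $K$ and $K'$ have the same residue field, and suppose that $\Delta\Delta^\sharp$ is nonzero in it. Take any $\psi\in\cD_K$ and any $\psi'\in\cD_{K'}$. Then $f_{K,\psi}(x,\cdot)$ has property $\Pi$ for all $x\in X_K$ if and only if $f_{K',\psi'}(x,\cdot)$ has property $\Pi$ for all $x\in X_{K'}$.
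\end{thm}

\begin{remark}
Neither extra hypothesis of Theorem \ref{single} can be dropped. Let $K=\FF_p\llp t\rrp$, and let $\psi_0\in\cD_K$ send $\sum a_it^i$ to $\mathbf e(a_0)$. For every $p$, the constant function $\psi(1/t)-1$ on $K$ is integrable for $\psi_0$ but not for all $\psi\in\cD_K$. So $t$ cannot be allowed as a coefficient. Next, $\psi(y^p-y)-1$ is built from $\cP=\{x_2-x_1^p+x_1\}$, and $\Delta(\cP)=\rad(p-1)$ is prime to $p$. This function vanishes identically for $\psi_0$. Its mean square is $2$ for $y\notin\cO_K$, so by Theorem \ref{mean} it is not integrable for some other $\psi\in\cD_K$.
\end{remark}

\subsection{The exceptional primes}
Now let $\cO=\ZZ$. Call a prime $p$ \emph{exceptional} for $f$ if there are two local fields with the same residue field, of characteristic $p$, such that the statement
\begin{center}
$f_{K,\psi}(x,\cdot)$ is integrable for all $x\in X_K$ and all $\psi\in\cD_K$
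\end{center}
holds for one of them and fails for the other.

\begin{thm}[Exactness]\label{exact}
Let $n\ge2$ and let $\cP$ have coefficients in $\ZZ$. There is a function built from $\cP$ whose exceptional primes are exactly the prime divisors of $\Delta(\cP)$.
\end{thm}

For the last result we restrict to ordinary formulas in $n$ valued field variables. Say that $f$ has \emph{size} $(n,D,H)$ if it is given by ordered formulas in $x_1,\dots,x_n$ in which at most $D$ nonzero polynomials occur, with coefficients in $\ZZ[t]$, with degrees adding up to at most $D$, and with heights at most $H$.

\begin{thm}[Optimal bound]\label{optimal}
Let $n\ge2$. If $f$ has size $(n,D,H)$, then
$$
\sum_{p\text{ exceptional}}\log p\le2^n(D+1)^{2^n}\log(2H).
$$
Conversely, there is an absolute constant $c>0$ such that, whenever $D\ge2(n+1)^2$ and $H\ge D^2$, some $f$ of size $(n,D,H)$ satisfies
$$
\sum_{p\text{ exceptional}}\log p\ge c\Bigl(\frac{D}{2(n+1)^2}\Bigr)^{2^n}\log H.
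$$
\end{thm}

\subsection{Proofs of the transfer principles and their converses}

\begin{proof}[Proof of Theorems \ref{transfer} and \ref{single}]
Extend $f$ by zero outside $X$, and fix the residue field and value group coordinates of the parameter. Collecting the terms of \eqref{mot} with $g_i(w,\xi)=z$ puts $f_{K,\psi}$ in the form \eqref{kernel}, with a kernel $\kappa_K$ and with $N=\sum_iq_K^{r_i}$. Since $\cP$-isomorphisms preserve $\cP$-formulas, every $\cP$-isomorphism $\Phi$ from $K$ to $K'$ maps $X_K$ onto $X_{K'}$ and satisfies $\kappa_{K'}\circ\Phi=\kappa_K$. In particular the kernels are invariant under symmetries, so Section \ref{s:fixed} applies to both fields.

Take $\Phi$ from Corollary \ref{isom}. Fix $(e,\chi)$, and form the functions $f_K^*$ and $f^*_{K'}$. By \eqref{star} we have $f_{K'}^*\circ\Phi=f_K^*$. The maps $\Phi_w$ preserve absolute values and Haar measure. Integrating one variable at a time, we see that $f_K^*(x,\cdot)$ has property $\Pi$ if and only if $f^*_{K'}(\Phi x,\cdot)$ has it. Theorem \ref{mean} now gives the required equivalence for $\cD_K(e,\chi)$ and $\cD_{K'}(e,\chi)$. Taking $(e,\chi)=(0,\mathbf e)$, or all $(e,\chi)$, proves Theorem \ref{transfer}. Theorem \ref{single} follows from it and from Theorem \ref{one}.
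\end{proof}

\begin{proof}[Proof of Corollary \ref{threshold}]
By Proposition \ref{size}, each prime divisor of $\Delta(\cP)$ divides some $\Delta(\cP')$ with $\#\cP'\le2^n$. Apply the bound of that proposition to $\cP'$ with $D=2^nd$, and use $(2^nd+1)H^{2^n}\le(2dH)^{2^n}$.
\end{proof}

For the converses, let $\theta$ be a sentence. Let $f_\theta$ be the function of one valued field variable that is identically $1$ if $\theta$ holds and identically $0$ otherwise. It has the form \eqref{mot}, with $\ell=m=1$ and with $g_1$ given by $x_2=0$. It is integrable exactly when $\theta$ fails.

\begin{proof}[Proof of Theorem \ref{exact}]
Let the $Q_j$ be given by \eqref{chain}. We first define $R_j\in\ZZ[x_1,\dots,x_j]$ with the same irreducible factors as $Q_j$. Put $R_n=x_n\prod_{P\in\cP}P$. Given $R_j$, let $a$ and $b$ be the leading coefficients of $Q_j$ and $R_j$ in $x_j$. As $Q_j$ divides $R_j$, which divides a power of $Q_j$, the same holds for $a$ and $b$. Let $\alpha_1,\dots,\alpha_e$ be the roots of $Q_j$ in $x_j$, and put
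\begin{equation}\label{R}
R_{j-1}=x_{j-1}\,b^{2e}\prod_{i\ne l}(\alpha_i-\alpha_l)=\pm x_{j-1}\,b^2(b/a)^{2e-2}\disc(Q_j).
\end{equation}
This polynomial has the same irreducible factors as $Q_{j-1}$.

Fix a prime $p$. We prove the following by descending induction on $j$.

\emph{Claim.} Let $x\in\overline{\QQ}_p^{\,j}$ with $R_j(x)\ne0$. For each finite extension $K$ of $\QQ_p$ containing a suitable finite set, there is a $\cP$-formula $\theta$ that holds for $x$ in $K$ and has the following property. If $K'$ is any local field and $x'\in K'^j$ satisfies $\theta$, then $\ord_{K'}R_j(x')=\ord_KR_j(x)$.

For $j=n$, let $\theta$ state the valuations of $x_n$ and of the $P(x)$. Assume the claim for $j$, and let $R_{j-1}(x)\ne0$. Then $b(x)\ne0$, and $R_j(x,\cdot)$ has exactly $e$ distinct roots $\alpha_1,\dots,\alpha_e$, namely those of $Q_j(x,\cdot)$. Choose $\nu\ge1$ with $|p^\nu|<|\alpha_i-\alpha_l|$ for $i\ne l$ and $|p^{-\nu}|>|\alpha_i|$ for all $i$. Consider the test points
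$$
y_0=p^{-\nu},\qquad y_i=\alpha_i+p^\nu,\qquad z_i=\alpha_i+p^{\nu+1}\qquad(1\le i\le e).
$$
The polynomial $R_j(x,\cdot)$ vanishes at none of them, and it has different valuations at $y_i$ and $z_i$. Take $K$ so large that the claim holds for the $2e+1$ resulting points of $K^j$ above $x$. Let $\theta$ state the valuation of $x_{j-1}$, if $j>1$. Let it further state that there are $2e+1$ points above $x$ that satisfy the formulas obtained for the test points, and whose mutual differences have the same valuations as those of the test points.

Suppose that $x'$ satisfies $\theta$ in $K'$, with witnesses $y_0',y_i',z_i'$. Then $R_j(x',\cdot)$ has different finite valuations at $y_i'$ and $z_i'$. So it is a nonzero polynomial, and it has a root $\alpha'_i$ in an algebraic closure of $K'$ with
$$
\ord(\alpha'_i-y_i')\ge\ord(z'_i-y'_i)=\ord_K(p^\nu).
$$
Indeed, otherwise each linear factor would have the same valuation at both points. By the choice of $\nu$,
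$$
\ord(\alpha_i'-\alpha_l')=\ord_K(\alpha_i-\alpha_l)\quad(i\ne l),\qquad
\ord(y_0'-\alpha_i')=\ord_K(p^{-\nu}).
$$
The $\alpha'_i$ are thus $e$ distinct roots of the nonzero polynomial $Q_j(x',\cdot)$, which has degree at most $e$. Hence $a(x')\ne0$ and $b(x')\ne0$, and $R_j(x',\cdot)$ has no other roots. Therefore
$$
\ord R_j(x',y_0')=\ord b(x')+(\deg_{x_j}R_j)\ord_K(p^{-\nu}).
$$
The same identity holds for $x$ and $y_0$, so $\ord b(x')=\ord_Kb(x)$. Now \eqref{R} gives $\ord R_{j-1}(x')=\ord_KR_{j-1}(x)$, and the claim is proved.

Let $p$ divide $\Delta(\cP)$, and hence the nonzero integer $R_0$. The case $j=0$ gives a sentence $\theta_p$ that holds in some finite extension of $\QQ_p$ and forces $0<\ord R_0<\infty$. It therefore fails in every local field of positive characteristic. Let $\theta$ be the disjunction of these $\theta_p$. Every prime divisor of $\Delta(\cP)$ is exceptional for $f_\theta$. By Theorem \ref{transfer}, no other prime is.
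\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
The upper bound follows from Theorem \ref{transfer} and Proposition \ref{size}, since $(D+1)H^D\le(2H)^D$.

For the lower bound, put $d=\lfloor D/(n+1)^2\rfloor\ge2$ and $B=\lfloor H/(2d)\rfloor\ge\sqrt H$. Let $b$ be an integer with $B\le b<2B$. Define formulas by
\begin{align*}
\rho_n(s,s')&:\ \bigvee_{0\le i<d}s'-ds-i=0,\\
\lambda_n(s)&:\ \bigvee_{0\le i<d}\bigl(ds+i\ne0\ \wedge\ \ord(ds+i)>0\bigr),\\
\rho_{j-1}(s,s')&:\ \exists x_j\,\bigl(\rho_j(s,x_j)\wedge\rho_j(x_j,s')\bigr),\\
\lambda_{j-1}(s)&:\ \exists x_j\,\bigl(\rho_j(s,x_j)\wedge\lambda_j(x_j)\bigr).
\end{align*}
In $\rho_j$ and $\lambda_j$, each argument is the constant $b$ or one of $x_1,\dots,x_j$. So $\theta=\lambda_0(b)$ is an ordered sentence. Counting $x_2$, at most $(n^2+2)d\le D$ polynomials occur in $f_\theta$. Each has degree $1$ and height at most $d(b+1)\le H$. Thus $f_\theta$ has size $(n,D,H)$.

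Put $L_j=d^{2^{n-j}}$ and $L=L_0$. By induction, $\rho_j(s,s')$ says that $s'=L_js+i$ for some integer $0\le i<L_j$. Likewise $\lambda_j(s)$ says that one of these $L_js+i$ is a nonzero element of $\cM_K$. So $\theta$ fails in positive characteristic, and it holds in $\QQ_p$ exactly when $p$ divides an integer in $I_b=[bL,(b+1)L)$. All such $p$ are exceptional for $f_\theta$.

It remains to choose $b$. Each prime $p\le L$ has a multiple in every $I_b$. The $B$ intervals together consist of $BL$ consecutive integers. So a prime with $L<p\le BL$ has multiples in at least $\lfloor BL/p\rfloor\ge BL/(2p)$ of them. The average over $b$ of $\sum\log p$ is therefore at least
$$
\sum_{p\le L}\log p+\frac L2\sum_{L<p\le BL}\frac{\log p}{p}.
$$
By the estimates of Chebyshev and Mertens, this is at least $c'L+\frac L2\max(0,\log B-4)$ for an absolute constant $c'>0$. Hence it is at least $cL\log H$ for an absolute $c>0$. Some $b$ reaches the average, and $d\ge D/(2(n+1)^2)$ finishes the proof.
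\end{proof}

\begin{remark}\label{open}
Theorem \ref{optimal} concerns the product of the exceptional primes. We have not proved a matching lower bound for the largest one. In the last proof, take $\rho_n(b,s')$ to be $s'=b$, and take $\rho_n(s,s')$ to be $s'=s^d$ when $s$ is a variable. Let $\lambda_n(s)$ say that $s^d+1$ is a nonzero element of $\cM_K$. Then $b^{d^{2^n-1}}+1$ is exceptional whenever it is prime. If $d$ is a power of $2$, Bunyakovsky's conjecture predicts that this happens for infinitely many $b$. In that case the exponent $2^n-1$ in Corollary \ref{threshold} cannot be lowered.

Also, our lower bounds use quantifiers. We do not know the optimal bound for functions that are written without them.
\end{remark}

\end{document}
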